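\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Compact operators into lattice couples]{An elementary proof of complex interpolation of compactness into lattice couples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a linear operator $T$ act from a Banach couple $(G_0,G_1)$ to a couple $(X_0,X_1)$ of Banach lattices of measurable functions, compactly at one endpoint and boundedly at the other.

\noindent
Must $T:[G_0,G_1]_\theta\to[X_0,X_1]_\theta$ be compact?

\noindent
Cwikel showed by duality that it must, provided the lattices satisfy a condition such as the Fatou property, and that in general $T$ is compact into $[X_0'',X_1'']_\theta$.

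\noindent
We give a short proof which starts from the definition of the complex method and uses no duality. It requires no condition on the lattices or on the measure space.
\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Scalars are complex throughout, $\mathcal B_A$ stands for the closed unit ball of a Banach space $A$, and $\theta$ is a number in $(0,1)$.

Given a Banach couple $\vec A=(A_0,A_1)$, let $\mathcal F(\vec A)$ consist of the bounded continuous functions $f$ from the strip $0\le\operatorname{Re}z\le1$ into $A_0+A_1$ which are analytic in the interior, and for which $t\mapsto f(j+it)$ is bounded and continuous into $A_j$ for $j=0,1$. Its norm is $\|f\|_{\mathcal F}=\max_j\sup_t\|f(j+it)\|_{A_j}$. Calder\'on's space $[A_0,A_1]_\theta$ is the set of values $f(\theta)$, with the norm
\[
\|a\|_\theta=\inf\{\|f\|_{\mathcal F}:f(\theta)=a\}.
\]
(In \cite{ca} the functions also vanish at infinity. Multiplying by $e^{\delta(z-\theta)^2}$ with small $\delta>0$ shows that this changes neither the space nor its norm.)

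As in \cite{cw}, we write $T:\vec A\overset{c,b}{\to}\vec B$ if $T:A_0+A_1\to B_0+B_1$ is linear, compact from $A_0$ to $B_0$, and bounded from $A_1$ to $B_1$. We write $(*.*)\blacktriangleright\vec B$ if, for all $\vec A$ and $\theta$, each such $T$ is compact from $[A_0,A_1]_\theta$ to $[B_0,B_1]_\theta$.

Calder\'on \cite{ca} obtained $(*.*)\blacktriangleright\vec B$ under an approximation hypothesis on $\vec B$, and the question of whether it always holds dates from his paper. See \cite{cr} for its history. Cobos, K\"uhn and Schonbek \cite{cks} treated operators between two lattice couples, with some restrictions on the range. Cwikel and Kalton \cite{cwk} showed that it is enough for the domain to be a lattice couple.

Cwikel \cite{cw} then considered an arbitrary domain $\vec G$ and a saturated lattice couple $\vec X$ on a $\sigma$-finite measure space as the range. His main theorem gives compactness into $[X_0'',X_1'']_\theta$, where $X''$ is the second K\"othe dual of $X$. He deduced $(*.*)\blacktriangleright\vec X$ when, for example, both lattices have the Fatou property or one of them is $\sigma$-order continuous. His proof applies the theorem of \cite{cwk} to an adjoint of $T$. It also needs Calder\'on's duality theorem, Bergh's theorem, Lozanovskii's formula for the K\"othe dual of $X_0^{1-\theta}X_1^\theta$, and two applications of a Schauder type theorem. The passage to adjoints was later put in a general form by Cwikel and Rochberg (see \cite[Section 3.1]{cr}). Related results for lattice ranges and general interpolation methods are due to Pustylnik \cite{pu} and Brudnyi \cite{br}.

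In this paper we prove directly that $(*.*)\blacktriangleright\vec X$ for \emph{every} lattice couple $\vec X$. This contains the results of \cite{cw} and confirms the conjecture made in its Section 5.2. None of the theorems listed above is used. Our tools are Cauchy's theorem, Fej\'er's theorem, and Parseval's identity on a finite cyclic group.

Several of the ideas are borrowed. The use of periodic analytic functions is due to Cwikel \cite{cw78}. From \cite{cwk} we take the plan of expanding such a function in a Fourier series, treating single terms by compactness, and observing that only boundedly many coefficients can be large in norm. What we add is a lattice form of that observation, Lemma \ref{few}(b): apart from boundedly many exceptions, the coefficients are all \emph{dominated by one function} of small norm. Their sum can then be estimated by the device with which Calder\'on, following Thorin, treated $X_0^{1-\theta}X_1^\theta$.

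A positive answer for all Banach couples is asserted in the preprint \cite{pu26}, which we do not use. The proof of Proposition 1 there treats the coordinate functionals of a basic sequence in $A_0\cap A_1$ as continuous in the weaker norm of $A_0$, a step which we are unable to justify. The general question is still listed as open in \cite{ma}.

\section{Two facts about arbitrary Banach couples.}\label{general}

Suppose that $f\in\mathcal F(\vec A)$ satisfies $\|f(j+it)\|_{A_j}\le M_j$ for $j=0,1$ and all real $t$, where $M_0,M_1>0$. Applying the definition of $\|\cdot\|_\theta$ to $(M_0/M_1)^{z-\theta}f(z)$ gives the familiar inequality
\begin{equation}\label{conv}
\|f(\theta)\|_\theta\le M_0^{1-\theta}M_1^\theta .
\end{equation}
By passing to a limit we may also allow $M_j=0$.

\begin{definition}
For a Banach couple $\vec G$, let $\mathcal P(\vec G)$ be the set of all finite sums $P(z)=\sum_{|n|\le N}e^{nz}a_n$ with $a_n\in G_0\cap G_1$ and $\|P\|_{\mathcal F}\le1$.
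\end{definition}

The first fact is well known \cite{cw78}. Its short proof is included in Section \ref{app}.

\begin{lemma}\label{poly}
The closure of $\{P(\theta):P\in\mathcal P(\vec G)\}$ in $[G_0,G_1]_\theta$ contains a neighbourhood of $0$.
\end{lemma}

The second will take care of single Fourier coefficients. It plays the part of the results on single coefficients in \cite{cwk}.

\begin{lemma}\label{net}
Let $\vec X$ be a Banach couple, let $K$ be a compact subset of $X_0$, and let $\eta>0$. There is a finite set $Y\subset X_0\cap X_1$ such that for each $x\in K\cap X_1$ some $y\in Y$ satisfies
\[
\|x-y\|_\theta\le\eta\,\|x\|_{X_1}^\theta .
\]
\end{lemma}

\begin{proof}
Define $\rho$ by $3^\theta\rho^{1-\theta}=\eta$, and write $K$ as a finite union of compact sets $K_p$ of diameter at most $\rho$ in $X_0$. Discard those which do not meet $X_1$, and for the others put $d_p=\inf\{\|x\|_{X_1}:x\in K_p\cap X_1\}$.

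There is a point $y_p\in K_p\cap X_1$ with $\|y_p\|_{X_1}\le2d_p$. This is clear if $d_p>0$. If $d_p=0$, some sequence in $K_p$ tends to $0$ in $X_1$, and a subsequence converges in $X_0$ to a point of $K_p$. Both limits hold in $X_0+X_1$, so $0\in K_p$ and we take $y_p=0$.

Let $Y$ consist of the points $y_p$. For $x\in K_p\cap X_1$ we have $\|x-y_p\|_{X_0}\le\rho$ and $\|x-y_p\|_{X_1}\le3\|x\|_{X_1}$. Now apply \eqref{conv} to the constant function $x-y_p$.
\end{proof}

\section{Two estimates in lattices.}\label{lattices}

Let $(\Omega,\Sigma,\mu)$ be any measure space. Functions which agree a.e.\ are identified, and inequalities between functions are meant a.e.

\begin{definition}
A \textbf{\textit{lattice}} is a Banach space $X$ of measurable functions $\Omega\to\mathbb C$ with the following property: if $x\in X$, $y$ is measurable and $|y|\le|x|$, then $y\in X$ and $\|y\|_X\le\|x\|_X$. A \textbf{\textit{lattice couple}} is a Banach couple formed by two lattices on the same measure space.
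\end{definition}

All maxima of functions below are pointwise maxima of finitely many functions, and the maximum of an empty family is $0$. We put
\[
C_\theta=\frac1{1-e^{-\theta}}+\frac1{1-e^{-(1-\theta)}}.
\]
Our first estimate is a finite version of one half of Calder\'on's description of the complex method for lattices \cite[Section 13.6]{ca}.

\begin{lemma}\label{sum}
Let $\vec X$ be a lattice couple, let $J$ be a finite set of integers, and let $x_n\in X_0\cap X_1$ for $n\in J$. Then
\[
\Big\|\sum_{n\in J}e^{n\theta}x_n\Big\|_\theta\le
C_\theta\,\Big\|\max_{n\in J}|x_n|\Big\|_{X_0}^{1-\theta}\,
\Big\|\max_{n\in J}e^n|x_n|\Big\|_{X_1}^{\theta}.
\]
\end{lemma}

\begin{proof}
Put $x=\sum_{n\in J}e^{n\theta}x_n$, $u=\max_{n\in J}|x_n|$ and $v=\max_{n\in J}e^n|x_n|$. If $J\subset[-N,N]$, then $e^{-N}u\le v\le e^Nu$. So $v=hu$ for a measurable function $h$ with $e^{-N}\le h\le e^N$. Since $|x_n|\le u\min\{1,e^{-n}h\}$, summing two geometric series at each point of $\Omega$ gives
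\[
|x|\le u\Big(\sum_{e^n\le h}e^{n\theta}+h\sum_{e^n>h}e^{-n(1-\theta)}\Big)\le C_\theta\,uh^\theta .
\]
Let $f(z)=xh^{z-\theta}$. Because $\log h$ is bounded, the power series $\sum_k(z-\theta)^kx(\log h)^k/k!$ shows that $f$ is an entire function with values in $X_0\cap X_1$. On the strip we have $|f(z)|\le e^N|x|$, so $f\in\mathcal F(\vec X)$. Finally, $f(\theta)=x$, $|f(it)|\le C_\theta u$ and $|f(1+it)|\le C_\theta v$. The lemma follows from \eqref{conv}.
\end{proof}

The second estimate controls the two maxima which appear in the first.

\begin{lemma}\label{few}
Let $X$ be a lattice, and consider trigonometric polynomials $\phi(t)=\sum_{|n|\le N}e^{int}x_n$ with coefficients in $X$.

\textup{(a)} Every such $\phi$ satisfies $\big\|\max_n|x_n|\big\|_X\le\sup_t\|\phi(t)\|_X$.

\textup{(b)} For each compact $K\subset X$ and each $\epsilon>0$ there is a number $M>0$, independent of $N$ and $\phi$, with the following property. If $\phi(t)\in K$ for all real $t$, then there is a set $\Lambda\subset\{-N,\dots,N\}$ with at most $M$ elements such that
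\[
\Big\|\max_{n\notin\Lambda}|x_n|\Big\|_X\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $L=2N+1$ and $t_k=2\pi k/L$. Discrete Fourier inversion gives
\begin{equation}\label{dft}
x_n=\frac1L\sum_{k=1}^Le^{-int_k}\phi(t_k)\qquad(|n|\le N).
\end{equation}
Hence $\max_n|x_n|\le\frac1L\sum_k|\phi(t_k)|$, which proves (a).

For (b), take an $\epsilon/2$-net $w_1,\dots,w_m$ of $K$. Choose $\delta>0$ so that $\delta\sum_p\|w_p\|_X\le\epsilon/2$, and set $M=\delta^{-2}$. Given $\phi$, partition $\{1,\dots,L\}$ into sets $E_1,\dots,E_m$ so that, for $k\in E_p$,
\[
\phi(t_k)=w_p+r_k\quad\text{with}\quad\|r_k\|_X\le\epsilon/2 .
\]
Put $c_{p,n}=\frac1L\sum_{k\in E_p}e^{-int_k}$. By Parseval's identity for the characteristic functions of the sets $E_p$,
\[
\sum_{p=1}^m\sum_{|n|\le N}|c_{p,n}|^2=\sum_{p=1}^m\frac{\#E_p}L=1 .
\]
So the set $\Lambda$ of those $n\in\{-N,\dots,N\}$ for which $\max_p|c_{p,n}|>\delta$ has at most $M$ elements. For all the other $n$, \eqref{dft} gives
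\[
|x_n|=\Big|\sum_{p=1}^mc_{p,n}w_p+\frac1L\sum_{k=1}^Le^{-int_k}r_k\Big|
\le\delta\sum_{p=1}^m|w_p|+\frac1L\sum_{k=1}^L|r_k| .
\]
The function on the right does not depend on $n$, and its norm is at most $\epsilon$.
\end{proof}

\section{The main result.}\label{main}

\begin{theorem}\label{thm}
Let $\vec G$ be any Banach couple, let $\vec X$ be any lattice couple, and let $T:\vec G\overset{c,b}{\to}\vec X$. Then $T:[G_0,G_1]_\theta\to[X_0,X_1]_\theta$ is compact for every $\theta\in(0,1)$.
\end{theorem}

To recover the main theorem of \cite{cw} we recall its setting. The measure space is $\sigma$-finite, and each $X_j$ is \emph{saturated}, that is, it contains a function which is positive a.e. The K\"othe dual $X'$ of such a lattice $X$ consists of the measurable functions $y$ for which $\|y\|_{X'}=\sup_{x\in\mathcal B_X}\int|xy|\,d\mu$ is finite, and $X''=(X')'$.

\begin{corollary}[{\cite[Theorem 4.1]{cw}}]\label{cor}
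Let $\vec G$ be any Banach couple, let $\vec X$ be a saturated lattice couple on a $\sigma$-finite measure space, and let $T:\vec G\overset{c,b}{\to}\vec X$. Then $T:[G_0,G_1]_\theta\to[X_0'',X_1'']_\theta$ is compact for every $\theta\in(0,1)$.
\end{corollary}

\begin{remark}
Corollaries 4.2 and 5.1 of \cite{cw} assert the conclusion of Theorem \ref{thm} under additional hypotheses on $\vec X$, so they are special cases of it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume that $\|T\|_{G_j\to X_j}\le1$ for $j=0,1$. Then $f\mapsto Tf$ is a contraction from $\mathcal F(\vec G)$ to $\mathcal F(\vec X)$, so $T$ is a contraction from $[G_0,G_1]_\theta$ to $[X_0,X_1]_\theta$. By Lemma \ref{poly} it suffices to show that the subset
\[
D=\{TP(\theta):P\in\mathcal P(\vec G)\}
\]
of the unit ball of $[X_0,X_1]_\theta$ is totally bounded.

Let $K$ be the closure of $T(\mathcal B_{G_0})$ in $X_0$, which is compact, and fix $\epsilon>0$. Take $M$ from Lemma \ref{few}(b) for $K$ and $\epsilon$. Then take $Y$ from Lemma \ref{net} for $K$ and $\eta=\epsilon/M$.

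Now let $P(z)=\sum_{|n|\le N}e^{nz}a_n$ be any element of $\mathcal P(\vec G)$, and put $x_n=Ta_n$. Each $a_n$ is a Fourier coefficient of $t\mapsto P(it)$, so it lies in $\mathcal B_{G_0}$. Thus $x_n\in K\cap X_1$. The trigonometric polynomials
\[
TP(it)=\sum_{|n|\le N}e^{int}x_n\quad\text{and}\quad TP(1+it)=\sum_{|n|\le N}e^{int}e^nx_n
\]
take values in $K$ and in $\mathcal B_{X_1}$ respectively. Apply part (b) of Lemma \ref{few} to the first and part (a) to the second. We obtain a set $\Lambda$ with at most $M$ elements such that
\begin{equation}\label{both}
\Big\|\max_{n\notin\Lambda}|x_n|\Big\|_{X_0}\le\epsilon
\quad\text{and}\quad
\Big\|\max_ne^n|x_n|\Big\|_{X_1}\le1 .
\end{equation}
By Lemma \ref{sum},
\[
\Big\|\sum_{n\notin\Lambda}e^{n\theta}x_n\Big\|_\theta\le C_\theta\epsilon^{1-\theta}.
\]
For each $n\in\Lambda$ we have $\|x_n\|_{X_1}\le e^{-n}$ by \eqref{both}, so Lemma \ref{net} supplies $y_n\in Y$ with $e^{n\theta}\|x_n-y_n\|_\theta\le\epsilon/M$. Adding these estimates gives
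\[
\Big\|TP(\theta)-\sum_{n\in\Lambda}e^{n\theta}y_n\Big\|_\theta\le C_\theta\epsilon^{1-\theta}+\epsilon=:\epsilon'.
\]
Thus every point of $D$ is within $\epsilon'$ of the ball of radius $1+\epsilon'$ in the finite dimensional space spanned by $Y$. This space does not depend on $P$, so finitely many balls of radius $2\epsilon'$ cover $D$. Since $\epsilon'\to0$ as $\epsilon\to0$, the set $D$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the definition of the K\"othe dual, $X_j\subset X_j''$ and $\|x\|_{X_j''}\le\|x\|_{X_j}$ for $x\in X_j$. So $[X_0,X_1]_\theta$ is continuously embedded in $[X_0'',X_1'']_\theta$, and we compose $T$ with this embedding.
\end{proof}

\section{Further remarks.}

\subsection{The questions raised in \cite{cw}.}
Section 5.2 of \cite{cw} conjectures that compactness at both endpoints is enough for an arbitrary lattice couple as range. Section 5.3 asks what happens without $\sigma$-finiteness. Theorem \ref{thm} shows that compactness at one endpoint is enough, on every measure space. The Fatou property and order continuity never arise in the proof, because the lattice operations are applied only to finitely many functions at a time.

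\subsection{Where the lattice structure is needed.}
It is used only in Section \ref{lattices}, where it matters that the maxima are taken inside the norms. For example, let $X_0=\ell^1(\mathbb Z)$, let $X_1$ be $\ell^1$ with the weight $e^{-n}$, and let $x_n$ be the unit vectors. Then $\|x_n\|_{X_0}=e^n\|x_n\|_{X_1}=1$ for all $n$, but $\|\sum_{n=1}^Ne^{n\theta}x_n\|_\theta=N$. Bounds for the norms of the individual coefficients therefore cannot replace \eqref{both}, and we make no claim about general range couples.

\section{Appendix: the standard proof of Lemma \ref{poly}.}\label{app}

Consider the entire function
\[
w(z)=e^{z^2}\int_0^1e^{sz}\,ds .
\]
It satisfies $w(0)=1$ and $w(2\pi ik)=0$ for integers $k\ne0$. Also $|w(z)|\le e^{2-(\operatorname{Im}z)^2}$ when $|\operatorname{Re}z|\le1$. Let $\kappa=\sup_t\sum_{k\in\mathbb Z}e^{2-(t+2\pi k)^2}$, which is finite.

Given $g\in[G_0,G_1]_\theta$ with $\|g\|_\theta<1/\kappa$, choose $f\in\mathcal F(\vec G)$ with $f(\theta)=g$ and $\|f\|_{\mathcal F}\le1/\kappa$. Set
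\[
F(z)=\sum_{k\in\mathbb Z}w(z-\theta+2\pi ik)\,f(z+2\pi ik).
\]
The series converges locally uniformly, in $G_0+G_1$ on the closed strip and in $G_j$ on the line $\operatorname{Re}z=j$. So $F$ is a $2\pi i$-periodic element of $\mathcal F(\vec G)$ with $\|F\|_{\mathcal F}\le1$ and $F(\theta)=g$.

By Cauchy's theorem and periodicity,
\[
a_n=\frac1{2\pi}\int_0^{2\pi}e^{-n(s+it)}F(s+it)\,dt
\]
is the same for all $s\in[0,1]$. Taking $s=0$ and $s=1$ shows that $a_n\in G_0\cap G_1$, and that $e^{nj}a_n$ is the $n$th Fourier coefficient of the continuous $G_j$-valued function $t\mapsto F(j+it)$. On each of the two boundary lines, the functions
\[
P_N(z)=\sum_{|n|\le N}\Big(1-\frac{|n|}{N+1}\Big)e^{nz}a_n
\]
are therefore the Fej\'er means of $F$. It follows that $\|P_N\|_{\mathcal F}\le1$ and $\|P_N-F\|_{\mathcal F}\to0$. Hence $P_N\in\mathcal P(\vec G)$ and $\|P_N(\theta)-g\|_\theta\to0$. \qed

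\begin{thebibliography}{99}

\bibitem{br} Yu. Brudnyi, Interpolation of compact operators by general interpolation methods, J. Funct. Anal. (2015).

\bibitem{ca} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964), 113--190.

\bibitem{cks} F. Cobos, T. K\"uhn and T. Schonbek, One-sided compactness results for Aronszajn--Gagliardo functors, J. Funct. Anal. 106 (1992), 274--313.

\bibitem{cw78} M. Cwikel, Complex interpolation spaces, a discrete definition and reiteration, Indiana Univ. Math. J. 27 (1978), 1005--1009.

\bibitem{cw} M. Cwikel, Complex interpolation of compact operators mapping into lattice couples, arXiv:0802.3520 (2008); Proc. Estonian Acad. Sci. 59 (2010), 19--28. Our numbering refers to the 2008 preprint.

\bibitem{cwk} M. Cwikel and N. J. Kalton, Interpolation of compact operators by the methods of Calder\'on and Gustavsson--Peetre, Proc. Edinburgh Math. Soc. 38 (1995), 261--276.

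\bibitem{cr} M. Cwikel and R. Rochberg, Nigel Kalton and complex interpolation of compact operators, arXiv:1410.4527 (2014).

\bibitem{ma} J. J. Mar\'in, The bounded approximation property in Banach function lattices, interpolation of the essential norm, and applications, arXiv:2611.14807 (2026).

\bibitem{pu} E. Pustylnik, Interpolation of compact operators in spaces of measurable functions, Math. Inequal. Appl. 11 (2008), 467--476.

\bibitem{pu26} E. Pustylnik, A new approach to interpolation of compact linear operators, arXiv:2605.00530 (2026).

\end{thebibliography}

\end{document}
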